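\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{propprime}{Proposition 1$'$}
\newtheorem{fact}{Fact}

\begin{document}

\title[Prevalence of hyperbolicity: a short proof]
{Prevalence of hyperbolicity for periodic orbits: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hunt, Sauer, and Yorke showed that for $1\le k\le\infty$, the $C^k$ maps
on $\R^n$ with only hyperbolic periodic orbits form a prevalent set. We
give a short proof which uses no transversality theory and no form of
Sard's theorem. Lagrange's formula expresses a perturbation in terms of a
periodic orbit that it creates. The result then follows because $C^1$ maps
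between spaces of equal dimension take null sets to null sets.
Perturbations of degree $p$, rather than $2p-1$, suffice for period $p$.
The same device proves the Measure Jet Transversality Theorem of these
authors with one hypothesis removed.
\end{abstract}

\maketitle

\section{Introduction}\label{se1}

How much machinery does it take to show that a degenerate periodic orbit
is an event of probability zero? Consider the following statements, in
which $1\le k\le\infty$ and ``almost every'' is meant in the sense of
prevalence.

(1) For each $p$, almost every $C^k$ map on $\R^n$ has no nonhyperbolic
point of period $p$.

(2) Almost every $C^k$ map on $\R^n$ has no nonhyperbolic periodic point
at all.

(3) For finite $k$, almost every $C^k$ function of $n$ variables has no
point at which $n$ independent equations on its $(k-1)$-jet hold together
with a further measure zero condition on its $k$-jet.

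These are Proposition 7, Proposition $7'$, and (informally) Theorem $3'$
of Hunt, Sauer, and Yorke \cite{HSY}. The second is the result announced
in their abstract, and it is our main concern.

Their proof of (1) and (3) goes through a Measure Transversality Lemma.
That lemma rests on the preimage theorem for transversal maps, the local
normal form of a submersion, a Fubini lemma for foliations, and Sard's
theorem. To apply it to period $p$, they interpolate values and all first
derivatives at $p$ points. They then obtain (2) from the theorem that a
countable union of shy sets is shy.

We prove all three statements directly, using no result of \cite{HSY}.
The method can be seen in the simplest case.

\begin{example}
Let $f\colon\R\to\R$ be $C^1$, and perturb it to $f(y)+ay+b$. A point $x$
is fixed exactly when $b=x-f(x)-ax$, so we use $(x,a)$ as parameters in
place of $(a,b)$. The fixed point is nonhyperbolic when $a=\pm1-f'(x)$.
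These two continuous graphs have area zero, and the map
$(x,a)\mapsto(a,b)$ is $C^1$. Hence the bad pairs $(a,b)$ have area zero.
\end{example}

In general we need only two more things: Lagrange's formula, to solve for
the perturbation, and a single perturbation for which a given orbit is
hyperbolic.

Several ingredients come from earlier work. Shy sets were introduced, as
sets of Haar measure zero, by Christensen \cite{Chr}; see \cite{HK,OY} for
surveys. The use of polynomial interpolation along the orbit is from
\cite{HSY}, which is the closest earlier work. So is the plan of applying
Fubini's theorem to the set of pairs (orbit, perturbation) and then
projecting. Kaloshin \cite{K1} proved a prevalent Kupka--Smale theorem,
which also covers stable and unstable manifolds. In \cite{K2} he showed by
elimination theory that almost every polynomial map of a given degree has
only hyperbolic periodic orbits. There, as here, one example shows that an
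algebraic condition is nontrivial. Kaloshin and Hunt \cite{KH} obtain
quantitative hyperbolicity for $C^{1+\rho}$ diffeomorphisms, $\rho>0$, by
a much longer argument. They use Lagrange polynomials to close an orbit
and to change the derivative at one of its points, and the measure in
Fact~\ref{fa3} below is a version of their ``Hilbert brick''. Bernard and
Mandorino \cite{BM}, following a suggestion of Gromov, avoid Sard's
theorem in jet transversality by counting dimensions. That count requires
one more derivative than occurs in the degeneracy condition, so it does
not reach the $C^1$ case here.

Our contribution is to replace the transversality argument by an explicit
parametrization, and the control of all derivatives along the orbit by one
superattracting example. This also lowers the degree of the perturbations
from $2p-1$ to $p$.

Section \ref{se2} recalls the definition of prevalence and proves three
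elementary facts. In \S\ref{se3} we state the hyperbolicity results and
reduce them to a statement about Lebesgue measure. Section \ref{se4}
proves that statement and, independently, (3). Section \ref{se5} gives two
extensions.

\section{Prevalence}\label{se2}

``Null'' means of Lebesgue measure zero. For an open set $A\subset\R^n$,
we give $C^k(A,\R^m)$ its usual complete metric, that of uniform
convergence on compact sets of each derivative of order at most $k$. We
write $P_d$ for the space of polynomial maps $\R^n\to\R^m$ of degree at
most $d$. Except in the discussion of jets, $m=n$.

\begin{definition}[\cite{HSY}]
Let $V$ be a complete metric linear space. A Borel measure on $V$ is
\emph{transverse} to a Borel set $S$ if it gives positive finite mass to
some compact set and zero mass to every translate of $S$. Subsets of such
sets $S$ are called \emph{shy}. A property is \emph{prevalent}, or holds
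for \emph{almost every} element of $V$, if it fails only on a shy set.
\end{definition}

\begin{definition}[\cite{HSY}]
A finite-dimensional subspace $P\subset V$ is a \emph{probe} for a
property if the property fails only within a Borel set $S$ such that
$\{g\in P: f+g\in S\}$ is null in $P$ for every $f\in V$.
\end{definition}

A property with a probe is prevalent, since Lebesgue measure on $P$ is
then transverse to $S$. The first two facts below are standard.

\begin{fact}\label{fa1}
If $E\subset\R^q$ and $\Phi\colon E\to\R^q$ has Lipschitz constant $C$ in
the maximum norm, then the outer measure of $\Phi(E)$ is at most $C^q$
times that of $E$. Hence a locally Lipschitz map, in particular a $C^1$
map, from an open subset of $\R^q$ to $\R^q$ takes null sets to null sets.
\end{fact}

\begin{proof}
The part of $E$ in a cube of side $r$ is mapped into a cube of side $Cr$.
For the second claim, cover the domain by countably many cubes on which
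the map is Lipschitz.
\end{proof}

\begin{fact}\label{fa2}
A nonzero real polynomial on $\R^q$ vanishes only on a null set.
\end{fact}

\begin{proof}
By induction on $q$, for almost every value of the first $q-1$ variables
it is a nonzero polynomial in the last, and so has finitely many roots.
Apply Fubini's theorem.
\end{proof}

The third fact lets us treat all periods at once. It is a special case of
the countable union theorem, and one explicit measure proves it.

\begin{fact}\label{fa3}
Let $S_1,S_2,\ldots$ be Borel sets in $C^k(\R^n,\R^n)$. If Lebesgue
measure on $P_d$ is transverse to $S_d$ for each $d$, then
$\bigcup_d S_d$ is shy.
\end{fact}

\begin{proof}
Let $\mu$ be the distribution of
\[
h_\xi(y)=\sum_\alpha \xi_\alpha\,\frac{y^\alpha}{\alpha!},
\]
where $\alpha$ runs over all multi-indices and the $\xi_\alpha$ are
independent and uniform in $[-1,1]^n$. The series and each of its
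derivatives converge uniformly for all $\xi$ and bounded $y$. So
$\xi\mapsto h_\xi$ is continuous on a compact product of cubes, and $\mu$
is a probability measure with compact support.

Fix $f$ and $d$. Once the $\xi_\alpha$ with $|\alpha|>d$ are fixed,
$h_\xi$ is uniformly distributed on a box in a translate of $P_d$, so
$f+h_\xi\in S_d$ with probability zero. By Fubini's theorem
$\mu(S_d-f)=0$. Summing over $d$ shows that $\mu$ is transverse to
$\bigcup_d S_d$.
\end{proof}

\section{Applications to periodic orbits}\label{se3}

By ``period'' we mean least period. A point $x$ of period $p$ for a map
$F$ is \emph{hyperbolic} if $DF^p(x)$ has no complex eigenvalue of
modulus one. The following result is proved in the next section.

\begin{proposition}\label{pr1}
Let $f\colon\R^n\to\R^n$ be $C^1$ and let $d\ge1$. For Lebesgue almost
every $g\in P_d$, all periodic points of $f+g$ of period at most $d$ are
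hyperbolic.
\end{proposition}

It yields statements (1) and (2).

\begin{propprime}
Let $1\le k\le\infty$. In $C^k(\R^n,\R^n)$, the space $P_d$ is a probe for
the property that all periodic points of period at most $d$ are
hyperbolic. Almost every map in $C^k(\R^n,\R^n)$ has only hyperbolic
periodic points.
\end{propprime}

\begin{proof}
Let $S_{p,j}$ be the set of $f$ for which there is an $x$ with $|x|\le j$
such that $f^p(x)=x$ and $Df^p(x)$ has an eigenvalue of modulus one. This
set is closed, because along a convergent sequence of maps in $S_{p,j}$ we
can pass to a convergent subsequence of the points $x$ and of the
eigenvalues.

If $f^p(x)=x$ and $x$ has period $r$, then $Df^p(x)=(Df^r(x))^{p/r}$.
Hence the Borel set $S_d=\bigcup_{p\le d}\bigcup_{j\ge1}S_{p,j}$ consists
exactly of the maps with a nonhyperbolic point of period at most $d$.
Proposition \ref{pr1} now gives the first claim, and Fact \ref{fa3} gives
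the second.
\end{proof}

Taking $d=2p-1$ recovers the probe used for period $p$ in \cite{HSY}, but
$d=p$ is enough.

\section{Interpolation and prevalence}\label{se4}

\begin{proof}[Proof of Proposition \ref{pr1}]
Fix $p\le d$ and a nonzero linear function $\ell\colon\R^n\to\R$ with
rational coefficients. Let $X\subset\R^{np}$ be the open set of
$x=(x_1,\ldots,x_p)$ for which $\ell(x_1),\ldots,\ell(x_p)$ are distinct.
Call $x\in X$ a \emph{cycle} of a map $F$ if $F(x_i)=x_{i+1}$ for all $i$,
where $x_{p+1}=x_1$. Every orbit of period $p$ is a cycle in $X$ for some
$\ell$, since finitely many hyperplanes cannot contain all rational
vectors. There are only countably many pairs $(p,\ell)$. So it suffices to
show that the $g$ for which $f+g$ has a nonhyperbolic cycle in $X$ form a
null set.

\emph{We first solve for $g$ in terms of the cycle.} Write
$P_d=U\oplus W$, where $U$ consists of the maps
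$\sum_{j=0}^{p-1}\ell(y)^ja_j$ with $a_j\in\R^n$, and $W$ is any
complement. By Lagrange interpolation in the single variable $\ell(y)$,
for each $(x,w)\in X\times W$ there is exactly one $g\in w+U$ such that
$x$ is a cycle of $f+g$, namely
\begin{equation}\label{eq1}
\Phi(x,w)=w+\sum_{i=1}^p\bigl(x_{i+1}-f(x_i)-w(x_i)\bigr)L_i,
\qquad
L_i(y)=\prod_{j\ne i}\frac{\ell(y-x_j)}{\ell(x_i-x_j)}.
\end{equation}
The map $\Phi\colon X\times W\to P_d$ is $C^1$, and it is affine in $w$.
Its domain and target have the same dimension, because $\dim U=np$.

\emph{Next we detect nonhyperbolicity.} For $F=f+\Phi(x,w)$, put
\[
T=DF(x_p)\cdots DF(x_1),\qquad \Delta(x,w)=\det(I-T\otimes T).
\]
The function $\Delta$ is continuous, and for fixed $x$ it is a polynomial
in $w$. Putting $T$ in triangular form over $\mathbb C$ shows that
$\Delta=\prod_{i,j}(1-\lambda_i\lambda_j)$, where
$\lambda_1,\ldots,\lambda_n$ are the eigenvalues of $T$. If one of them,
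$\lambda$, has modulus one, then $\bar\lambda$ is also an eigenvalue and
$\Delta=0$. Thus every $g$ for which $f+g$ has a nonhyperbolic cycle in
$X$ lies in $\Phi(\{\Delta=0\})$.

\emph{Finally, for each $x$ the polynomial $\Delta(x,\cdot)$ is nonzero.}
Let $g_0=\Phi(x,0)$, let $B=D(f+g_0)(x_1)$, and set
\begin{equation}\label{eq2}
g(y)=g_0(y)-L_1(y)\,B(y-x_1).
\end{equation}
The subtracted term has degree at most $p$, vanishes at every $x_i$, and
has derivative $B$ at $x_1$. So $g\in P_d$, the tuple $x$ is a cycle of
$f+g$, and $D(f+g)(x_1)=0$. By uniqueness $g=\Phi(x,w)$, where $w$ is the
$W$-component of $g$. For this $w$ we have $T=0$ and $\Delta(x,w)=1$.

By Fact \ref{fa2} and Fubini's theorem, the closed set $\{\Delta=0\}$ is
null in $X\times W$. By Fact \ref{fa1}, its image under $\Phi$ is null in
$P_d$.
\end{proof}

\begin{remark}
In \cite{HSY} the pairs (cycle, perturbation) are shown to form a
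manifold, and the critical points of its projection to the probe are
handled by Sard's theorem. Formula \eqref{eq1} is such a projection
written in explicit coordinates. Fact \ref{fa1} applies to it whether or
not it has critical points.
\end{remark}

This completes the proof of (1) and (2). We turn to (3), where Taylor's
formula plays the part of Lagrange's.

\begin{definition}
Let $H_i$ be the space of symmetric $i$-linear maps from $\R^n$ to $\R^m$,
with $H_0=\R^m$, and let $J^k=\R^n\times H_0\times\cdots\times H_k$. The
\emph{$k$-jet} of $f$ at $x$ is
$j^kf(x)=(x,f(x),\ldots,D^kf(x))\in J^k=J^{k-1}\times H_k$. A subset of a
$C^1$ manifold is \emph{null} if it is null in every chart.
\end{definition}

\begin{theorem}[Measure Jet Transversality Theorem]\label{th2}
Let $k$ be a positive integer and $A\subset\R^n$ an open set. Let
$M\subset J^{k-1}$ be a $C^1$ submanifold of codimension $n$, and let $Z$
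be null in $M\times H_k$. For $k\le l\le\infty$, almost every
$f\in C^l(A,\R^m)$ satisfies $j^kf(A)\cap Z=\emptyset$, and $P_k$ is a
probe for this property.
\end{theorem}

Theorem $3'$ of \cite{HSY} assumes in addition that the projection
$M\to\R^n$ is a submersion.

\begin{proof}
Discard the part of $M$ that does not lie over $A$, and fix $f$. For
$z=(x,a_0,\ldots,a_{k-1})\in M$ and $w\in H_k$, there is exactly one
$g\in P_k$ with $j^{k-1}(f+g)(x)=z$ and $D^kg=w$, namely
\[
\Phi(z,w)(y)=\sum_{i<k}\frac{(a_i-D^if(x))(y-x)^i}{i!}
+\frac{w\,(y-x)^k}{k!}.
\]
The map $\Phi\colon M\times H_k\to P_k$ is $C^1$, and its domain and
target have the same dimension. For $g=\Phi(z,w)$ the jet $j^k(f+g)(x)$
equals $\sigma(z,w):=(z,w+D^kf(x))$. Hence for every
$E\subset M\times H_k$,
\begin{equation}\label{eq3}
\{g\in P_k: j^k(f+g)(A)\text{ meets }E\}=\Phi(\sigma^{-1}E).
\end{equation}
The homeomorphism $\sigma$ translates each fiber $\{z\}\times H_k$, so by
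Fubini's theorem it preserves Lebesgue measure over each chart of $M$. By
Fact \ref{fa1}, the set \eqref{eq3} is null when $E=Z$.

The definition of a probe also asks for a Borel set containing the
exceptional functions, and the same formula supplies one. Cover $M$ by
countably many compact sets $K$, each a closed cube in some chart, and use
that chart to measure subsets of $K\times H_k$. Choose relatively open
sets $E_j\subset K\times H_k$ of measure less than $1/j$ which contain
$Z\cap(K\times H_k)$. The functions whose $k$-jet meets a given compact
subset of $K\times H_k$ form a closed set, and each $E_j$ is
$\sigma$-compact. So the set $S_K$ of functions whose $k$-jet meets every
$E_j$ is Borel.

Given $f$ and $R>0$, the map $\Phi$ is Lipschitz on
$K\times\{|w|\le R\}$. By \eqref{eq3} and Fact \ref{fa1}, the set
$\{g\in P_k: |D^kg|\le R,\ f+g\in S_K\}$ has outer measure at most $C/j$
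for every $j$, with $C$ independent of $j$. It is therefore null for every
$R$, and $\bigcup_KS_K$ is the required Borel set.
\end{proof}

\section{Extensions}\label{se5}

Fact \ref{fa1} asks only that $\Phi$ be locally Lipschitz, so the proof of
Proposition \ref{pr1} reaches below $C^1$.

\begin{proposition}
Let $f\colon\R^n\to\R^n$ be locally Lipschitz and let $d\ge1$. For
Lebesgue almost every $g\in P_d$, every periodic orbit of $f+g$ of period
at most $d$ consists of points where $f$ is differentiable, and is
hyperbolic.
\end{proposition}

\begin{proof}
The map \eqref{eq1} is now locally Lipschitz. Rademacher's theorem says
that a locally Lipschitz map is differentiable outside a null set
\cite[\S3.1]{EG}. So there is a Borel set $X'\subset X$ with null
complement such that $f$ is differentiable at each $x_i$ whenever
$x\in X'$. On $X'\times W$ the function $\Delta$ is defined and Borel, and
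its zero set is null as before. Apply Fact \ref{fa1} to the union of this
zero set with $(X\setminus X')\times W$.
\end{proof}

One may prefer to work with maps whose derivatives of orders $0$ through
$k$ are bounded, under uniform convergence on all of $\R^n$. This space
does not contain $P_d$, but Proposition $1'$ holds in it with the probe
$\varphi P_d$, where $\varphi(y)=e^{-|y|^2}$. To see this, repeat the
proof of Proposition \ref{pr1} for $f+\varphi g$. In \eqref{eq1} divide
$x_{i+1}-f(x_i)$ by $\varphi(x_i)$, and in \eqref{eq2} take
$B=D(f+\varphi g_0)(x_1)/\varphi(x_1)$. The sets $S_{p,j}$ remain closed
in the finer topology. In Fact \ref{fa3} use $\varphi h_\xi$. Each
derivative of $h_\xi$ has components bounded by
$e^{|y_1|+\cdots+|y_n|}$, so each derivative of $\varphi h_\xi$ tends to
zero at infinity uniformly in $\xi$. Hence $\xi\mapsto\varphi h_\xi$ is
continuous in the uniform topology, and the rest of the argument is
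unchanged.

\begin{thebibliography}{HSY}

\bibitem[BM]{BM} P. Bernard and V. Mandorino, \emph{Some remarks on Thom's
transversality theorem}, arXiv:1206.6950.

\bibitem[Chr]{Chr} J. P. R. Christensen, \emph{On sets of Haar measure
zero in abelian Polish groups}, Israel J. Math. \textbf{13} (1972),
255--260.

\bibitem[EG]{EG} L. C. Evans and R. F. Gariepy, \emph{Measure theory and
fine properties of functions}, CRC Press, Boca Raton, 1992.

\bibitem[HK]{HK} B. R. Hunt and V. Yu. Kaloshin, \emph{Prevalence},
Handbook of Dynamical Systems, vol.~3, Elsevier, 2010, pp.~43--87.

\bibitem[HSY]{HSY} B. R. Hunt, T. Sauer, and J. A. Yorke,
\emph{Prevalence: a translation-invariant ``almost every'' on
infinite-dimensional spaces}, Bull. Amer. Math. Soc. \textbf{27} (1992),
217--238; addendum, \textbf{28} (1993), 306--307.

\bibitem[K1]{K1} V. Yu. Kaloshin, \emph{Some prevalent properties of
smooth dynamical systems}, Proc. Steklov Inst. Math. \textbf{213} (1996),
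115--140.

\bibitem[K2]{K2} V. Yu. Kaloshin, \emph{An extension of the Artin--Mazur
theorem}, Ann. of Math. (2) \textbf{150} (1999), 729--741.

\bibitem[KH]{KH} V. Yu. Kaloshin and B. R. Hunt, \emph{A stretched
exponential bound on the rate of growth of the number of periodic points
for prevalent diffeomorphisms}, arXiv:math/0012224.

\bibitem[OY]{OY} W. Ott and J. A. Yorke, \emph{Prevalence}, Bull. Amer.
Math. Soc. \textbf{42} (2005), 263--290.

\end{thebibliography}

\end{document}
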